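\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\hX{{\widehat X}}

\begin{document}

\title{The weights of non-Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which weights occur at a fixed point of a non-Hamiltonian symplectic circle action with isolated fixed points. In dimension six we also determine the group generated by the fixed point data of such actions. In particular, the data of any almost complex circle action with Todd genus zero becomes symplectic after adding the data of a suitable non-Hamiltonian action. This addition cannot be omitted: we construct an almost complex action with six fixed points whose data does not come from any symplectic action. The obstruction uses the Seiberg--Witten invariants of the reduced spaces.
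\end{abstract}

\maketitle

\section{Introduction}

Let the circle act on a closed, connected $2n$-dimensional manifold $M$, preserving an almost complex structure, and suppose that the fixed set is finite. The tangent space at a fixed point $p$ is a sum of characters $\lambda\mapsto\lambda^{w_i}$. The non-zero integers $w_i$ are the {\bf weights} at $p$, and we denote the multiset of weights by $[w_1,\dots,w_n]$. The {\bf fixed point data} $D(M)$ is the formal sum of these multisets over all fixed points.

An action that preserves a symplectic form $\omega$ also preserves a compatible almost complex structure, and so it has fixed point data. It is {\bf Hamiltonian} if $\iota_{\xi_M}\omega=-d\Psi$ for a function $\Psi$, where $\xi_M$ generates the action. At the minimum of $\Psi$ all the weights are positive. A non-Hamiltonian action has no such fixed point; equivalently, the Todd genus of $M$ is zero \cite{Fe}.

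When does the existence of a fixed point force an action to be Hamiltonian? Frankel showed that it does for K\"ahler actions \cite{Fr}, and McDuff that it does in dimension four \cite{Mc1}. For isolated fixed points, Tolman and Weitsman \cite{TW}, Godinho \cite{G2}, Li \cite{Li}, and Jang \cite{J1} found conditions on the weights that lead to the same conclusion. Some condition is necessary: Tolman constructed a non-Hamiltonian action on a six-manifold with $32$ fixed points \cite{T}, and Jang and Tolman constructed one with $2k$ fixed points for each $k\geq5$ \cite{JT}. In all of these examples the weights are $\pm[2,-1,-1]$.

This leaves a wide gap between the criteria and the examples, and suggests two questions. Which weights can a non-Hamiltonian action have? And are there any constraints on its fixed point data besides those that the localization theorems impose on all almost complex actions with Todd genus zero?

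For a single fixed point, we give a complete answer.

\begin{Theorem}\label{t:local}
Fix $n\geq3$ and non-zero integers $w_1,\dots,w_n$ with greatest common divisor $1$. The following are equivalent.
\begin{enumerate}
\item There is a non-Hamiltonian symplectic circle action with isolated fixed points on a closed, connected $2n$-dimensional symplectic manifold that has a fixed point with weights $[w_1,\dots,w_n]$.
\item The positive $w_i$ have sum at least $2$, and the negative $w_i$ have sum at most $-2$.
\end{enumerate}
\end{Theorem}

The implication $(1)\Rightarrow(2)$ is a known consequence of localization; the converse is new. In dimension six we can prescribe all the fixed points at once, up to stabilization.

\begin{Theorem}\label{t:stable}
Let the circle act effectively, with isolated fixed points, on a closed, connected six-dimensional almost complex manifold $N$. The Todd genus of $N$ is zero if and only if there exist non-Hamiltonian symplectic circle actions with isolated fixed points on closed, connected six-dimensional symplectic manifolds $M$ and $M'$ such that
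$$D(M)=D(N)+D(M').$$
\end{Theorem}

More precisely, the data of effective non-Hamiltonian actions in dimension six generate the group of all \emph{balanced} data, which is described by the explicit linear equations in Definition~\ref{d:balanced}. So there is no further linear identity or congruence among their weights to be found. Nevertheless, the answer to the second question is yes.

\begin{Theorem}\label{t:rigid}
There is a circle action on a closed, connected six-dimensional almost complex manifold $N$ with exactly six fixed points, whose weights are
$$\pm[1,1,-3],\qquad\pm[2,5,-3],\qquad\pm[3,5,-2].$$
No positive multiple of $D(N)$ is the fixed point data of a symplectic circle action on a closed symplectic manifold.
\end{Theorem}

Since $N$ exists, its data satisfies every localization identity. Since the weights at each point are pairwise coprime, McDuff's theorem does not exclude it by way of a four-dimensional isotropy submanifold. We know of no earlier obstruction that goes beyond these two sources. We do not characterize the data that occur without stabilization, and we do not know whether Theorem~\ref{t:stable} extends to higher dimensions.

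Here is an outline of the argument. Section~\ref{s:loc} recalls what we need from localization. In Section~\ref{s:toric} we perform toric blow ups over one fixed point of a manifold derived from the ten-point example of \cite{JT}. The difficulty is that a blow up creates fixed spheres whenever two normal weights coincide. We avoid this by keeping the weights at all neighboring fixed points in general position, and in this way we reach every triple allowed by Theorem~\ref{t:local}.

In Section~\ref{s:spheres} we show that every formal blow up along a sphere is a difference of symplectic fixed point data. In Section~\ref{s:reduce} we use these relations to reduce any balanced data to zero, by induction on the largest weight. Inductions of this type were used by Karshon for Hamiltonian four-manifolds \cite{Ka} and by Jang for oriented six-manifolds \cite{J3}.

In Section~\ref{s:obstruction} we prove that a certain configuration of two isotropy spheres cannot occur in a non-Hamiltonian manifold. We resolve the reduced spaces and follow their exceptional classes from level to level, as McDuff did for certain Hamiltonian actions \cite{Mc2}. Section~\ref{s:proofs} assembles the three theorems.

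\section{Localization conditions}\label{s:loc}

In this section, we record the known constraints that our constructions have to respect. Call a multiset of non-zero integers {\bf admissible} if its greatest common divisor is $1$ and it satisfies condition (2) of Theorem~\ref{t:local}. Up to sign, the admissible triples are the $[a,b,-c]$ with $a,b\geq1$, $c\geq2$, and $\gcd(a,b,c)=1$. The first lemma is a special case of results in \cite{J1}.

\begin{Lemma}\label{l:adm}
Let the circle act effectively, with isolated fixed points, on a closed, connected almost complex manifold with Todd genus zero. Then the weights at every fixed point are admissible.
\end{Lemma}

\begin{proof}
The sum $\sum_p\prod_i(1-t^{w_{p,i}})^{-1}$ is constant. It is equal to the Todd genus, to the number of fixed points with only positive weights, and to the number with only negative weights; see \cite{Li}. A point with $j$ negative weights, of sum $-s$, contributes $(-1)^jt^s+O(t^{s+1})$. No point has $s=0$, so the coefficient of $t$ is minus the number of points with $s=1$. Hence there are none. Reversing the action gives the condition on the positive weights.
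\end{proof}

Let $\cA$ be the free abelian group generated by the admissible triples.

\begin{Definition}\label{d:balanced}
An element $\sum m_VV$ of $\cA$ is {\bf balanced} if the following hold.
\begin{enumerate}
\item[(B1)] For each $w\geq2$ and each pair of non-zero residues $r,s$ modulo $w$, the triples $[w,a,b]$ with $\{a,b\}\equiv\{r,s\}$ have the same total coefficient as the triples $[-w,a,b]$ with $\{a,b\}\equiv\{r,s\}$.
\item[(B2)] For each $w\geq2$ and each non-zero residue $r$ modulo $w$,
$$\sum m_V\frac{1}{ab}=\sum m_V\frac{a+b}{ab}=\sum m_V\frac{c}{ab}=0,$$
where the sums are over the triples $V=[wa,wb,c]$ with $c\equiv r$.
\item[(B3)] The weights $1$ and $-1$ occur equally often, counted with their multiplicities and with the coefficients $m_V$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{l:balanced}
If the manifold in Lemma~\ref{l:adm} has dimension six, its fixed point data is balanced.
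\end{Lemma}

\begin{proof}
The normal weights are constant modulo $w$ on each component of the fixed set of $\Z_w$. A two-dimensional component that contains a fixed point is a sphere with opposite tangent weights at its poles. This gives (B1). On the four-dimensional components, apply the Atiyah--Bott--Berline--Vergne formula \cite{AB} to the class $1$ and to the equivariant first Chern classes of the tangent and normal bundles. This gives (B2). Condition (B3) is due to Hattori \cite{Ha}.
\end{proof}

\section{Toric blow ups}\label{s:toric}

In this section, we realize every admissible triple, and do so with enough room to continue blowing up. We start from a non-Hamiltonian action with isolated fixed points on a closed, connected symplectic six-manifold $M_0$ that has a fixed point $p_0$ with weights $[1,3,-2]$. It is constructed in Lemma~\ref{l:base} below.

Identify a neighborhood of $p_0$ with a ball in $\C^3$, so that our circle is the subgroup of $T^3$ generated by $\xi=(1,3,-2)$. The fan of $\C^3$ is the octant spanned by the standard basis $e_1,e_2,e_3$. We denote a cone by the list of its primitive generators. A two-dimensional cone is a {\bf wall}; it is {\bf interior} if it is not contained in the boundary of the octant. To {\bf subdivide} a cone is to take the star subdivision at the sum of its generators.

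By a {\bf fan} we shall mean the result $\Sigma$ of successively subdividing maximal cones and interior walls, starting from the octant. These operations correspond to $T^3$-equivariant blow ups along points and spheres lying over $p_0$. If we perform them symplectically, with small enough sizes, we obtain a closed, connected symplectic manifold $M_\Sigma$ with a circle action.

The {\bf weights} of a maximal cone are the coordinates of $\xi$ with respect to its generators. The fan is {\bf good} if no weight is zero. In this case the fixed points of $M_\Sigma$ are isolated, and the new ones correspond to the maximal cones and have the same weights. Since neither $\xi$ nor $-\xi$ lies in the octant, the action is not Hamiltonian. So all these triples are admissible by Lemma~\ref{l:adm}.

A wall of a maximal cone determines two {\bf normal weights}, at the generators of the wall, and a remaining {\bf tangent weight}. The two cones that share an interior wall have opposite tangent weights, and their normal weights are congruent modulo the tangent weight. Subdividing the wall replaces a cone with tangent weight $w$ and normal weights $a,b$ by two cones with weights $[w,a,b-a]$ and $[w,b,a-b]$.

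We often iterate this as follows. If the cone $(u,v,v')$ has weights $(w,a,b)$, subdivide in turn the walls $(u+lv,v)$ for $l=0,\dots,j-1$. The cone is replaced by $(u+jv,v,v')$ and $j$ further cones, whose weights are
\begin{equation}\label{e:twist}
(w,\,a-jw,\,b)\qquad\text{and}\qquad[(l+1)w-a,\ a-lw,\ b]\quad(0\leq l<j),
\end{equation}
respectively. We call this {\bf twisting} $j$ times along $(u,v)$.

\begin{Definition}
A pair of integers $(a,b)$ is {\bf $H$-generic} if $\lambda a+\mu b\neq0$ for all integer pairs $(\lambda,\mu)\neq(0,0)$ with $|\lambda|,|\mu|\leq H$. A maximal cone $\sigma$ in a good fan is {\bf $H$-generic} if each of its walls is interior, and the cone on the other side of that wall has an $H$-generic pair of normal weights. A triple is {\bf attainable} if, for every $H$, it is the triple of weights of an $H$-generic cone in some good fan.
\end{Definition}

\begin{Proposition}\label{p:attain}
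Every admissible triple is attainable.
\end{Proposition}

The purpose of the definition is that we can subdivide the walls of a generic cone without examining what happens outside it.

\begin{Lemma}\label{l:outside}
Let $\sigma$ be a $2^{h+1}H$-generic cone, where $H\geq1$. Successively subdivide $h$ walls, each contained in a wall of $\sigma$. Then no cone outside $\sigma$ has a zero weight, and every cone outside $\sigma$ with a wall in $\partial\sigma$ has $H$-generic normal weights along that wall.
\end{Lemma}

\begin{proof}
Outside $\sigma$, only the three adjacent cones change. An adjacent cone $(u,v_1,v_2)$, with $(v_1,v_2)\subset\sigma$, is divided into cones $(u,v_1',v_2')$. Here $v_1',v_2'$ are obtained from $v_1,v_2$ by a unimodular matrix with entries at most $2^h$. The tangent weight is unchanged, and the normal weights transform by the inverse transpose.
\end{proof}

\begin{Lemma}\label{l:move}
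If $[a,b,c]$ is attainable and $a\neq b$, then $[a,b-a,c]$ is attainable.
\end{Lemma}

\begin{proof}
Fix $H$. Let $\sigma=(u_1,u_2,u_3)$ be an $H'$-generic cone with weights $(a,b,c)$, where $H'$ will be chosen last. Subdivide $(u_1,u_2)$ at $f=u_1+u_2$. This gives $\sigma'=(f,u_2,u_3)$ with weights $(a,b-a,c)$ and $\sigma''=(u_1,f,u_3)$ with weights $(d,b,c)$, where $d=a-b$.

The weights of $\sigma''$ do not all have the same sign. So we can write $\{f,u_3\}=\{v,v'\}$, where the weight $\eta$ of $\sigma''$ at $v$ has sign opposite to $d$. Let $\eta'$ be the weight at $v'$. Twist $\sigma''$ along $(u_1,v)$ a total of $j$ times. By \eqref{e:twist} this creates no zero weight inside $\sigma$, and the cone that now shares the wall $(f,u_3)$ with $\sigma'$ has normal weights $(\eta-jd,\eta')$. Choose $j$ so large that this pair is $H$-generic.

All the walls that we subdivided, and the other two walls of $\sigma'$, lie in $\partial\sigma$. By Lemma~\ref{l:outside}, if $H'\geq2^{j+2}H$ then the new fan is good and $\sigma'$ is $H$-generic.
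\end{proof}

\begin{Lemma}\label{l:start}
The triple $[5,-2,-7]$ is attainable.
\end{Lemma}

\begin{proof}
Subdivide the octant at $f_1=e_1+e_2+e_3$, and then subdivide $(e_1,e_2,f_1)$ at $f_2=e_1+e_2+f_1$. The cone $\sigma=(e_1,f_2,f_1)$ has weights $(-2,5,-7)$, and its walls are interior. The tangent and normal weights $(w;a,b)$ of its three neighbors are
$$(2;3,-5),\qquad(-5;-2,3),\qquad(7;5,-2).$$
The only other maximal cone has weights $[1,2,-3]$.

Subdivide one of the neighbors, then the new cone adjacent to $\sigma$, and so on, $j$ times. Up to sign, every weight that appears has the form $w$, $a-b$, $a-lw$, or $b-lw$. None is zero, because $a\neq b$ and $w$ divides neither $a$ nor $b$. The last cone adjacent to $\sigma$ has normal weights $(a-jw,b-jw)$. Suppose $\lambda(a-jw)+\mu(b-jw)=0$ with $|\lambda|,|\mu|\leq H$. If $j$ is large, then $\lambda+\mu=0$, so $\lambda(a-b)=0$ and $\lambda=\mu=0$. Treating all three neighbors in this way makes $\sigma$ $H$-generic.
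\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:attain}]
By Lemma~\ref{l:move}, we may subtract one weight from another whenever the result is not zero. Starting from $[5,-2,-7]$, subtract $-2$ from the last weight four times to reach $[5,-2,1]$. Subtracting $1$ repeatedly from the first weight gives $[2,-2,1]$ and $[1,-2,1]$. From $[2,-2,1]$ we also reach $[2,-2,-1]$ and then $[2,-1,-1]$. So $\pm[1,1,-2]$ and $\pm[2,1,-2]$ are attainable.

We proceed by induction on the sum of the absolute values. Consider an admissible triple $[a,b,-c]$ with $a\geq b\geq1$; its negative is handled in the same way. If $a>c$, it is obtained by one subtraction from the smaller admissible triple $[a-c,b,-c]$. If $c-b\geq2$, it is obtained from $[a,b,b-c]$. Otherwise $c-1\leq b\leq a\leq c$, and $b=c-1$ because $\gcd(a,b,c)=1$. If $c=2$, we have already treated this triple. If $c\geq3$, it is obtained from $[a,-1,-c]$, which is admissible and smaller.
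\end{proof}

It remains to construct $M_0$.

\begin{Lemma}\label{l:base}
There is a non-Hamiltonian circle action with isolated fixed points on a closed, connected symplectic six-manifold that has a fixed point with weights $[1,3,-2]$.
\end{Lemma}

\begin{proof}
By \cite[Theorem 2]{JT}, there is such a manifold $M$ whose fixed points have weights $\pm[1,1,-2]$ instead, with a circle-valued moment map for which some reduced spaces are K3 surfaces. Choose an invariant compatible almost complex structure that is standard near the fixed points, and consider the upward gradient flow of the moment map. We claim that some flow line runs from a point with weights $[1,1,-2]$ to a point with weights $[-1,-1,2]$.

Suppose not, and pass to the infinite cyclic cover. The flow lines leaving a point with weights $[1,1,-2]$ consist of points with trivial stabilizer. Those arriving at such a point have stabilizer $\Z_2$. Hence the former never converge to a fixed point, and so they trace out an embedded sphere of self-intersection $-2$ in every higher regular reduced space. Different fixed points give disjoint spheres. Therefore a K3 surface contains arbitrarily many disjoint spheres of self-intersection $-2$, which is impossible.

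The circle orbits through the resulting flow line, together with its two limits, form an embedded invariant symplectic sphere. It is smooth at the poles, because there it is a complex line in a plane with equal weights. Its normal weights are $(1,-2)$ at one pole and $(-1,2)$ at the other. Blowing it up equivariantly replaces the poles by four isolated fixed points, with weights $\pm[1,1,-3]$ and $\pm[1,3,-2]$. No fixed point has only positive weights, so the action is not Hamiltonian.
\end{proof}

\section{Blow ups along spheres}\label{s:spheres}

In this section, we show that the effect of blowing up any hypothetical sphere is a difference of actual fixed point data. Let $\cG\subset\cA$ be the subgroup generated by the differences $D(M_\Sigma)-D(M_{\Sigma'})$, where $\Sigma$ and $\Sigma'$ are good fans. Its elements are balanced by Lemma~\ref{l:balanced}. We write $\sim$ for congruence modulo $\cG$.

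Call $(w;a,b)$ an {\bf end} if $[w,a,b]$ is admissible and $a\neq b$, and define
$$\beta(w;a,b):=[w,a,b-a]+[w,b,a-b]-[w,a,b].$$
This is symmetric in $a$ and $b$. It lies in $\cA$ by Proposition~\ref{p:attain} and Lemma~\ref{l:move}.

\begin{Proposition}\label{p:sphere}
Let $(w;a,b)$ and $(-w;a',b')$ be ends with $a\equiv a'$ and $b\equiv b'$ modulo $w$. Then
$$\beta(w;a,b)+\beta(-w;a',b')\sim0.$$
\end{Proposition}

\begin{proof}
Given an end $(w;a,b)$, take an $H$-generic cone $\sigma=(u,v_1,v_2)$ with these weights, where $H$ is large. Let $(-w;a^*,b^*)$ be the weights of the cone on the other side of the wall $\tau=(v_1,v_2)$. This is an end, with $a^*\equiv a$ and $b^*\equiv b$ modulo $w$. Subdividing $\tau$ gives
\begin{equation}\label{e:partner}
\beta(w;a,b)+\beta(-w;a^*,b^*)\sim0.
\end{equation}
So it suffices to prove that the class of $\beta(w;a,b)$ modulo $\cG$ depends only on $w$ and the residues of $a$ and $b$. We assume that $w>0$; the other case follows by reversing all signs in the argument.

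Suppose that $a-lw\neq0$ for $1\leq l\leq j$ and that $a-jw\neq b$. Twist $\sigma$ along $(u,v_1)$ a total of $j$ times. By \eqref{e:twist} and Lemma~\ref{l:outside}, the fan stays good if $H$ is large enough. The cone on the other side of $\tau$ does not change. Subdividing $\tau$ now, and comparing with \eqref{e:partner}, gives
\begin{equation}\label{e:lower}
\beta(w;a-jw,b)\sim\beta(w;a,b).
\end{equation}
Thus we can lower either normal weight by a multiple of $w$, provided that it does not pass through zero and does not finish equal to the other.

If $w$ divides neither $a$ nor $b$, then any two ends with the given residues can be lowered to a common end. If $w=1$, admissibility allows us to assume that $a\geq1$ and $b\leq-2$. We lower $a$ to $1$, and then lower $b$ to a common value.

In the remaining case $w\geq2$, and we may assume that $w$ divides $b$, and hence does not divide $a$. By \eqref{e:lower}, all ends with $b>0$ give the same class, as do all ends with $b<0$. It is therefore enough to show that $\beta(w;a,w)\sim\beta(w;a,-w)$ for one $a<-2w$ with the given residue.

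To see this, let $\sigma=(u,v_1,v_2)$ be a sufficiently generic cone with the admissible weights $(w,a,a+w)$. After we subdivide $\tau$, the wall $\tau'=(v_1+v_2,v_2)$ has the end $(w;a,w)$ on the side of $\sigma$. If we first twist $\sigma$ twice along $(u,v_2)$, its weights become $(w,a,a-w)$, and so this end becomes $(w;a,-w)$. In both cases $\tau'$ has the same end on the other side. By Lemma~\ref{l:outside}, both fans are good, and remain so when we subdivide $\tau'$. Comparing these two subdivisions proves the claim.
\end{proof}

\section{Reducing the largest weight}\label{s:reduce}

In this section, we show that the relations in Proposition~\ref{p:sphere} account for all balanced data. The argument is purely algebraic.

\begin{Proposition}\label{p:generate}
Every balanced element of $\cA$ lies in $\cG$.
\end{Proposition}

It is convenient to enlarge $\cG$ temporarily. Let
$$\beta_0:=\beta(1;1,-2)=[1,1,-3]+[1,-2,3]-[1,1,-2],\qquad\cG':=\cG+\Z\beta_0.$$
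The element $\beta_0$ satisfies (B1) and (B2), but not (B3). By Proposition~\ref{p:sphere}, $\cG'$ contains $\beta(\pm1;a,b)$ for every end $(\pm1;a,b)$.

Fix $W\geq2$. We write $\approx$ for congruence modulo the subgroup generated by $\cG'$ and by the admissible triples whose weights all have absolute value less than $W$. The relations that we use are preserved when the signs of all weights are reversed, which is what ``by symmetry'' means below.

\begin{Lemma}\label{l:fibre}
Let $x,y>0$ and $0<|v|<W=x+y$. If $[v,x,-y]$ is admissible, then
$$[v,x,-W]+[v,-y,W]\approx0.$$
\end{Lemma}

\begin{proof}
The left-hand side is $\beta(v;x,-y)+[v,x,-y]$, so we must show that $\beta(v;x,-y)\approx0$. This holds if $|v|=1$. Otherwise, by symmetry, assume that $v\geq2$. Let $a',b'\in\{1,\dots,v\}$ be congruent to $x$ and $-y$ modulo $v$. If $a'=b'$, then $v$ divides $W$, so $2v\leq W$; moreover $a'<v$, because $\gcd(v,x,y)=1$. In that case replace $b'$ by $a'+v$. Now $(-v;a',b')$ is an end, and all weights in $\beta(-v;a',b')$ have absolute value less than $W$. The claim follows from Proposition~\ref{p:sphere}.
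\end{proof}

Given $0<x_1,x_2<W$ with $\gcd(W,x_1,x_2)=1$, let $y_i:=W-x_i$ and
$$F_W(x_1,x_2):=[W,-y_1,-y_2]+[-W,x_1,x_2]\in\cA.$$

\begin{Lemma}\label{l:flop}
We have $F_W(x_1,x_2)\approx0$, except possibly when $W=3$ and $x_1=x_2$. If $W=3$, then $F_3(1,1)+F_3(2,2)\approx0$.
\end{Lemma}

\begin{proof}
Suppose first that $d:=x_1-x_2=y_2-y_1$ is positive. Then $x_1,y_2\geq2$, so $(d;x_2,-y_2)$ and $(-d;x_1,-y_1)$ are ends. By Proposition~\ref{p:sphere}, both
$$\beta(W;-y_1,-y_2)+\beta(-W;x_1,x_2)\quad\text{and}\quad\beta(d;x_2,-y_2)+\beta(-d;x_1,-y_1)$$
lie in $\cG$. They have the same four terms with positive coefficient. Subtracting gives
\begin{equation}\label{e:flop}
F_W(x_1,x_2)\sim[d,x_2,-y_2]+[-d,x_1,-y_1].
\end{equation}
This settles the case $x_1\neq x_2$.

Now let $x_1=x_2=x$ and $y=W-x$. By symmetry, assume that $x\geq y$. Proposition~\ref{p:sphere}, applied to $(W;-y,-2y)$ and $(-W;x,2x)$, gives
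\begin{equation}\label{e:equal}
F_W(x,x)\sim[W,-y,-2y]-[W,y,-2y]+[2x,x,-W]-[2x,-x,-W].
\end{equation}
If $x=y$, then $x=y=1$ and the right-hand side is zero. So assume that $z:=x-y$ is positive, and note that $z+W=2x$. The definition of $\beta$, and \eqref{e:flop} applied to $F_{2x}(x,z)$, give
\begin{align*}
[2x,x,-W]+[-2x,x,z]&=\beta(x;z,-W)+[x,z,-W],\\
[2x,-x,-W]+[-2x,x,z]&\sim[y,z,-W]+[-y,x,-x].
\end{align*}
Substituting into \eqref{e:equal}, we find that
$$F_W(x,x)\approx\beta(x;z,-W)+F_W(x,z)-\big([y,z,-W]+[y,-2y,W]\big).$$
The second term is $\approx0$ by the first paragraph, and the third is $\approx0$ by Lemma~\ref{l:fibre} applied to $[y,z,-2y]$. Hence $F_W(x,x)\approx\beta(x;z,-W)$.

We apply Proposition~\ref{p:sphere} once more. If $z\geq2$, then $\beta(x;z,-W)\sim-\beta(-x;z,-y)\approx0$. If $z=1$, then $\beta(x;z,-W)\sim-\beta(-x;1,x+1)$. This is $\approx0$ when $x+1<W=2x-1$, that is, when $x\geq3$. The only case left is $x=2$ and $W=3$. There
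$$F_3(2,2)\approx-\beta(-2;1,3)\approx-[3,-2,-2]+[3,1,-2]\approx-F_3(1,1),$$
where the last step is Lemma~\ref{l:fibre} for $[1,1,-2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:generate}]
Let $D\in\cA$ satisfy (B1) and (B2), and suppose that all its weights have absolute value at most $W\geq2$. We claim that $D\approx0$.

First consider the triples with two weights $\pm W$. If the third weight is congruent to $x$ modulo $W$, where $0<x<W$ and $y=W-x$, the possibilities are
$$[W,W,-y],\qquad[W,-W,-y],\qquad[W,-W,x],\qquad[-W,-W,x].$$
Let $m_1,\dots,m_4$ be their coefficients in $D$. Condition (B2) reads
$$m_1-m_2=m_3-m_4,\qquad m_1=m_4,\qquad y(m_1-m_2)+x(m_3-m_4)=0,$$
so the four coefficients are equal. If they are not zero, then all four triples are admissible, so $x,y\geq2$ and $\gcd(x,y)=1$. We can then remove them by subtracting a multiple of $\beta(W;x,-y)+\beta(-W;x,-y)\in\cG$. Hence we may assume that every triple in $D$ has at most one weight $\pm W$.

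Next fix $0<x_1,x_2<W$, and consider the triples in $D$ with a weight $\pm W$ whose other weights are congruent to $x_1$ and $x_2$. Besides $P=[W,-y_1,-y_2]$ and $Q=[-W,x_1,x_2]$, the admissible possibilities are
$$[W,-y_i,x_k]\ \text{ with }y_i\geq2,\qquad[-W,x_i,-y_k]\ \text{ with }x_i\geq2,$$
where $\{i,k\}=\{1,2\}$. Lemma~\ref{l:fibre}, applied to $[x_k,x_i,-y_i]$ and to $[-y_k,x_i,-y_i]$, shows that these are $\approx-Q$ and $\approx-P$, respectively. So this part of $D$ is $\approx mP+m'Q$, and (B1) says that $m=m'$.

Since $P+Q=F_W(x_1,x_2)$, Lemma~\ref{l:flop} proves the claim unless $W=3$. In that case it gives $D\approx mF_3(1,1)+m'F_3(2,2)$ for some $m$ and $m'$. The second sum in (B2), for $w=2$, vanishes on $D$, on $\cG'$, and on every admissible triple with weights at most $2$ in absolute value. It takes the values $-2$ and $2$ on $F_3(1,1)$ and $F_3(2,2)$. So $m=m'$, and $D\approx0$ by Lemma~\ref{l:flop} again.

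Elements of $\cG'$ satisfy (B1) and (B2), and no admissible triple has all weights $\pm1$. By induction on $W$, therefore, $D\sim m\beta_0$ for some $m\in\Z$. If $D$ also satisfies (B3), then $m=0$.
\end{proof}

\section{An obstruction from the reduced spaces}\label{s:obstruction}

In this section, we find a constraint that depends on the symplectic form. If the weights at every fixed point are pairwise coprime, then each weight $w\geq2$ is tangent to an {\bf isotropy sphere of weight $w$}, a component of the fixed set of $\Z_w$. Its other pole has the weight $-w$.

\begin{Proposition}\label{p:obstruction}
Consider a non-Hamiltonian circle action with isolated fixed points on a closed, connected symplectic six-manifold, with pairwise coprime weights at every fixed point. Then no fixed point $q$ with weights $[2,-3,-5]$ is joined both to a point $p_1$ with weights $[2,5,-3]$ by an isotropy sphere of weight $5$, and to a point $p_2$ with weights $[3,5,-2]$ by an isotropy sphere of weight $3$.
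\end{Proposition}

We begin by describing the reduced spaces. Perturb the symplectic form among invariant forms to make its class rational, and pass to the connected infinite cyclic cover on which the action is Hamiltonian. The moment map $\Psi$ is proper, and the generating deck transformation shifts it by a non-zero constant. Its critical points have index $2$ or $4$, so its level sets are connected.

For regular $t$, the reduced space $X_t=\Psi^{-1}(t)/S^1$ is a closed symplectic four-orbifold. It may have singular points and singular surfaces that are unrelated to the fixed points. Let $\hX_t$ be the minimal resolution of its underlying space. By Chen \cite[Theorem 1.5 and Remark 1.6]{Ch}, this smooth four-manifold depends only on the smooth orbifold $X_t$, and it has a symplectic form for which the resolving spheres are symplectic. The gradient flow identifies the $\hX_t$ over any interval of regular values. An isotropy sphere of weight $w$ that crosses the level $t$ gives an isolated singular point of order $w$, and hence a chain of resolving spheres.

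Near a fixed point with weights $[a,b,-c]$ the reduced spaces are toric; see \cite{GS}, \cite{G1}. At and below the critical level they are given by a cone $(u_1,u_2)$ of index $c$. Above it, this cone is divided by the ray through $u_3=(au_1+bu_2)/c$. The resolution above is a smooth subdivision of $(u_1,u_2)$, and so it is an iterated blow up of the minimal resolution of that cone. For the weights $-[a,b,-c]$, the two sides are interchanged. Hence, if $s$ is a critical value and $Z_s$ is the minimal resolution of $X_s$, then for small $\epsilon>0$ there are orthogonal decompositions
\begin{equation}\label{e:wall}
H^2(\hX_{s\pm\epsilon};\R)=H^2(Z_s;\R)\oplus\bigoplus_p\cE_p.
\end{equation}
Here $p$ runs over the fixed points on the level $s$ of index $2$ for the sign $+$, and of index $4$ for the sign $-$. The space $\cE_p$ is spanned by the classes of the blow ups at $p$. The chain of an isotropy sphere is orthogonal to $\cE_p$ unless $p$ is one of its poles.

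We need two examples. If $(a,b,c)=(3,5,2)$, let $m=(u_1+u_2)/2$. The rays between $u_1$ and $u_2$ are $m,\ 3m+u_2,\ 2m+u_2,\ m+u_2$. They give a chain of spheres
\begin{equation}\label{e:chain}
S,\ G,\ T_1,\ T_2\quad\text{with self-intersections}\quad-5,\ -1,\ -2,\ -2.
\end{equation}
The sphere $S$ resolves the point of order $5$, and $T_1\cup T_2$ resolves the point of order $3$. The classes of the blow ups are $G$, $G+T_1$, and $G+T_1+T_2$.

If $(a,b,c)=(2,5,3)$, let $m=(u_1+u_2)/3$. The rays are $m,\ 2m+u_2,\ m+u_2$, with self-intersections $-5,-1,-2$. Again the first sphere $S$ resolves the point of order $5$. Blowing down the other two turns it into the sphere $C$ of self-intersection $-3$ that resolves the point of order $3$ on the other side. In particular, $S-C\in\cE_p$.

The next lemma is the log-concavity argument of Lin \cite{Lin} and of Cho, Hwang, and Suh \cite{CHS}.

\begin{Lemma}\label{l:bplus}
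If there is a fixed point, then $b^+(\hX_t)>1$ for every regular $t$.
\end{Lemma}

\begin{proof}
By \eqref{e:wall}, $b^+(X_t)=b^+(\hX_t)$ does not depend on $t$. Suppose that it is $1$. On an interval of regular values, the class of the reduced form is affine, $[\omega_t]=\kappa-te$ \cite{DH}. The reverse Cauchy--Schwarz inequality $(e\cdot[\omega_t])^2\geq e^2\,[\omega_t]^2$ shows that the square root of $\varphi(t)=[\omega_t]^2$ is concave there. At a critical value $s$, the polynomial $\varphi$ changes by a multiple of $(t-s)^2$ \cite{GLS}. So $\sqrt\varphi$ is $C^1$, and concave on $\R$. It is also periodic, and hence constant. Thus $e\cdot[\omega_t]=e^2=0$, which forces $e=0$ on every regular interval. But just above a point of index $2$, the curve corresponding to $u_3$ has non-constant area.
\end{proof}

For a closed oriented four-manifold $X$ with $b^+>1$, let $\cB(X)\subset H^2(X;\R)$ be the finite set of Seiberg--Witten basic classes. We use the following facts.
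\begin{enumerate}
\item[(SW1)] If $X$ is symplectic, then it has simple type and its canonical class is basic \cite{Ta1}, \cite{Ta2}.
\item[(SW2)] If $X=Z\#\overline{\C\mathbb P}{}^2$ has simple type, then so does $Z$, and $\cB(X)=\{L\pm E\mid L\in\cB(Z)\}$, where $E$ is the class of the blow up. This follows from the blow up formula \cite{FS}, \cite[Theorem 2.2]{OS}.
\item[(SW3)] If $X$ has simple type, $L\in\cB(X)$, and $C$ is an embedded sphere with $C^2<0$, then $|L\cdot C|\leq-C^2$. This is \cite[Corollary 1.7]{OS}, applied to $C$ with a trivial handle attached.
\end{enumerate}

Call $G\in H^2(X;\R)$ {\bf exceptional} if $G^2=-1$, if $L\cdot G=\pm1$ for every $L\in\cB(X)$, and if the reflection $L\mapsto L+2(L\cdot G)G$ preserves $\cB(X)$.

\begin{Lemma}\label{l:exceptional}
In the situation of {\rm(SW2)}, assume that $\cB(X)$ is not empty. Then the exceptional classes of $X$ are $\pm E$ and the exceptional classes of $Z$.
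\end{Lemma}

\begin{proof}
These classes are exceptional by (SW2). Conversely, let $G=G_0+aE$ be exceptional, with $G_0\in H^2(Z;\R)$. If $a=0$, then $G$ is exceptional in $Z$. Otherwise, for each $L\in\cB(Z)$ the two numbers $L\cdot G_0\pm a$ are $1$ and $-1$. So $L\cdot G_0=0$, and we may assume that $a=1$. The reflection then takes $L+E$ to $L-2G_0-E$. Thus the non-empty finite set $\cB(Z)$ is invariant under translation by $-2G_0$, and so $G_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:obstruction}]
Suppose that the configuration exists, and lift it to the cover. Then $\Psi(p_1),\Psi(p_2)<\Psi(q)$. On each regular level that they cross, the sphere of weight $5$ gives a class $S$, and the sphere of weight $3$ gives classes $T_1,T_2$. By \eqref{e:chain} and Lemma~\ref{l:exceptional}, just below $\Psi(q)$ there are pairwise orthogonal exceptional classes $G_1,G_2,G_3$ with
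\begin{equation}\label{e:relations}
G_i\cdot S=1,\qquad G_2-G_1=T_1,\qquad G_3-G_2=T_2.
\end{equation}

We follow these classes downward. Let $s$ be a critical value with $\Psi(p_1),\Psi(p_2)\leq s<\Psi(q)$, and suppose that \eqref{e:relations} holds just above $s$. By Lemma~\ref{l:exceptional}, each $G_i$ either is an exceptional class of $Z_s$ or lies in $\cE_p$ for a point $p$ of index $2$. In the second case $G_i\cdot S\neq0$ forces $p=p_1$, while the fact that $G_i$ pairs non-trivially with $T_1$ or $T_2$ forces $p=p_2$. This is absurd. So the $G_i$ are exceptional classes of $Z_s$, and therefore of $\hX_{s-\epsilon}$.

In particular, $T_1=G_2-G_1$ is a non-zero class in $H^2(Z_s;\R)$. If $p_2$ were on the level $s$, then $T_1$ would lie in $\cE_{p_2}$ by \eqref{e:chain}. Hence $\Psi(p_2)<s$. If also $\Psi(p_1)<s$, then \eqref{e:relations} holds just below $s$, and we continue.

Eventually we reach $s=\Psi(p_1)$, with $\Psi(p_2)<s$. Let $C$ be the sphere of self-intersection $-3$ that appears below $p_1$. Since $S-C\in\cE_{p_1}$, in $\hX_{s-\epsilon}$ we have
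$$G_i\cdot C=1,\qquad G_2-G_1=T_1,\qquad G_3-G_2=T_2.$$
Let $K$ be the canonical class of Chen's symplectic form on this manifold. By the adjunction formula, $K\cdot T_1=K\cdot T_2=0$ and $|K\cdot C|=1$. So the three numbers $K\cdot G_i$ are equal to the same $\delta=\pm1$. Reflecting $K$ in $G_1$, $G_2$, and $G_3$ gives the basic class
$$K'=K+2\delta(G_1+G_2+G_3).$$
Then $|K'\cdot C|\geq6-1=5>3=-C^2$, which contradicts (SW3).
\end{proof}

\section{Proofs of Theorems \ref{t:local}, \ref{t:stable}, and \ref{t:rigid}}\label{s:proofs}

We now combine the preceding sections.

\begin{proof}[Proof of Theorem~\ref{t:local}]
Lemma~\ref{l:adm} gives $(1)\Rightarrow(2)$, and Proposition~\ref{p:attain} gives the converse for $n=3$. Let $V$ be admissible, with $n\geq4$.

Suppose that $V$ contains a positive multiple $gV_0$ of an admissible triple $V_0$. Realize $V_0$ in dimension six, let the circle act $g$ times as fast, and take the product with rotating two-spheres that supply the other weights. This realizes $V$.

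Suppose that $V$ contains no such triple. By symmetry, we may assume that it has two positive weights. Then every negative weight divides every positive weight. If there were only one negative weight, it would be $-1$, and $V$ would not be admissible. So there are two negative weights, and every positive weight divides every negative one as well. Hence all the weights are $\pm1$, and after taking products it remains to realize $[1,1,-1,-1]$.

The first subtraction in the proof of Proposition~\ref{p:attain} replaces the generator $e_1$. So every admissible triple is realized by a cone whose generators lie in the interior of the octant. Take such a cone $\sigma_1$ with weights $[1,3,-2]$, and repeat the construction inside $\sigma_1$. We obtain a good fan $\Sigma$ and a cone $\sigma$ with weights $[2,-1,-1]$, whose generators lie in the interior of $\sigma_1$. Every maximal cone that shares a ray with $\sigma$ then has all its generators in the interior of the octant.

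Each interior ray $\rho$ corresponds to a compact invariant symplectic four-manifold $Y_\rho\subset M_\Sigma$, and so to an equivariant line bundle $L_\rho$. Its weight at a fixed point is non-zero if the point lies on $Y_\rho$, and zero otherwise. Let $p$ be the fixed point of $\sigma$, and let $Y$ be the $Y_\rho$ through $p$ with normal weight $2$ there. Define
$$L=\C_1\otimes\bigotimes_\rho L_\rho^{m_\rho},$$
where $\C_1$ is the trivial bundle with weight $1$ and $\rho$ runs over the interior rays not in $\sigma$. Then $L$ has weight $1$ at $p$. Every other fixed point of $Y$ lies on one of these $Y_\rho$. Hence, for integers $m_\rho$ outside finitely many affine hyperplanes, $L$ has no zero weight, and at each fixed point of $Y$ its weight differs from the normal weight of $Y$.

The sphere bundle $\mathbb P(L\oplus\C)$ has an invariant symplectic form with small fibers, for which the zero section of $L$ is symplectic. Blow up the copy of $Y$ in this section. Its two normal weights are distinct at every fixed point, so the fixed points remain isolated. At $p$ the tangent weights of $Y$ are $(-1,-1)$ and the normal weights are $(2,1)$, so one of the new points has weights $[-1,-1,1,1]$. No fixed point has only positive weights, so the action is not Hamiltonian.
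\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
If $M$ and $M'$ exist, then no fixed point of $N$ has only positive weights, and so its Todd genus is zero.

Conversely, if the Todd genus is zero, then $D(N)$ is balanced by Lemma~\ref{l:balanced}. Any balanced element lies in $\cG$ by Proposition~\ref{p:generate}, and so can be written as
$$\sum_{i=1}^m\big(D(M_{\Sigma_i})-D(M_{\Sigma_i'})\big)$$
for good fans $\Sigma_i$ and $\Sigma_i'$. Since $H^1(M_0;\R)\neq0$, there is a connected $m$-fold cover of $M_0$. The action has a fixed point, so it lifts to the cover, and $p_0$ has $m$ fixed preimages. Let $M$ be obtained by performing the blow ups given by $\Sigma_i$ at the $i$-th preimage, and define $M'$ in the same way from the $\Sigma_i'$. Both actions are non-Hamiltonian with isolated fixed points, and $D(M)-D(M')$ is the given element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
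The almost complex sphere $S^6=G_2/SU(3)$ has a circle action with two fixed points, with weights $\pm[1,2,-3]$. An invariant almost complex structure can be deformed to be integrable near a fixed point or an isotropy sphere, and so these can be blown up; compare \cite{J2}. Blowing up the isotropy sphere of weight $3$ gives the weights $\pm[1,1,-3]$ and $\pm[1,3,-2]$. Blowing up the two points with weights $\pm[1,3,-2]$ then gives a manifold $N'$ with weights
$$\pm[1,1,-3],\qquad\pm[2,5,-3],\qquad\pm[3,5,-2],\qquad\pm[1,2,-3].$$

We remove the last two points by a surgery in the spirit of Kato's construction \cite{Kat}. The complement in $S^6$ of small balls about the fixed points is $S^5\times[0,1]$. Its almost complex structure is a path $J_s$ of invariant complex structures on $TS^5\oplus\R$, which we may take to be constant near the ends. Delete from $N'$ small balls about the points with weights $\pm[1,2,-3]$. After a deformation, the result has an incoming boundary modeled on $J_0$ and an outgoing boundary modeled on $J_1$. Join them by $S^5\times[0,1]$ with the reversed path $J_{1-s}$. This gives the required manifold $N$.

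Now suppose that a positive multiple of $D(N)$ comes from a closed symplectic manifold. Consider a component that contains a point $q$ with weights $[2,-3,-5]$. The action on it is not Hamiltonian, and the weights at each fixed point are pairwise coprime.

The isotropy sphere of weight $5$ through $q$ has normal weights $(2,2)$ modulo $5$. The available triples with a weight $5$ are $[2,5,-3]$ and $[3,5,-2]$, whose other weights are $(2,2)$ and $(3,3)$ modulo $5$. So the other pole has weights $[2,5,-3]$. The isotropy sphere of weight $3$ through $q$ has normal weights $\{1,2\}$ modulo $3$. The available triples with a weight $3$ are $[-1,-1,3]$, $[-2,-5,3]$, and $[3,5,-2]$, and only the last has these residues. So $q$ is joined to points $p_1$ and $p_2$ as in Proposition~\ref{p:obstruction}, a contradiction.
\end{proof}

\end{document}
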